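\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\CH{\mathcal H}\newcommand\CS{\mathcal S}\newcommand\CP{\mathcal P}
\newcommand\CT{\mathcal T}\newcommand\CO{\mathcal O}\newcommand\CA{\mathcal A}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}\newcommand\fl{\mathfrak l}\newcommand\fm{\mathfrak m}
\newcommand\fo{\mathfrak o}\newcommand\fp{\mathfrak p}\newcommand\fu{\mathfrak u}
\newcommand\FN{\mathfrak N}\newcommand\BBC{\mathbb C}\newcommand\BBQ{\mathbb Q}
\newcommand\BBZ{\mathbb Z}\newcommand\Gbar{\overline G}\newcommand\Tbar{\overline T}
\newcommand\sfH{\mathsf H}\newcommand\sfp{\mathsf p}\newcommand\sfe{\mathsf e}
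\newcommand\Xcd{X^{IJ}_{c,d}}
\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}

\begin{document}

\title[Equivariant $K$-theory]{Equivariant $K$-theory of generalized
Steinberg varieties for arbitrary nilpotent classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized Steinberg variety depends on two parabolic subgroups of a
reductive group and on a nilpotent class in each Levi factor. Douglass and
R\"ohrle computed its equivariant $K$-group when both classes are regular. We
compute it, over $\BBZ[v,v^{-1}]$, for every pair of classes. Once the
Poincar\'e polynomials of the Levi factors are inverted, the answer is a tensor
product of Kazhdan--Lusztig modules with the affine Hecke algebra. The group
embeds in that algebra if one of the classes is zero or regular, but in general
it does not.
\end{abstract}

\maketitle

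\section{Introduction}

Let $G$ be a connected reductive complex group with simply connected derived
group. The Iwahori-spherical representations of the dual $p$-adic group are
governed by the extended affine Hecke algebra $\CH$. Their classification by
Kazhdan and Lusztig \cite{KL} rests on an isomorphism of $\CH$ with the
$G\times\BBC^*$-equivariant $K$-group of the Steinberg variety $Z$. Douglass and
R\"ohrle \cite{DR1} placed $Z$ in a family of varieties $\Xcd$. Here $I,J$ are
sets of simple reflections, and $c,d$ are closures of nilpotent classes in the
corresponding Levi subalgebras. When both classes are regular they proved that
the $K$-group is $C_{w_I}\CH C_{w_J}$ \cite[Theorem 2.1]{DR3}.

More cases have been understood since. For $c=d=0$, Luo, Xu, and Yang \cite{LXY}
obtain affine $q$-Schur algebras. Chen and Dhillon \cite{CD}, building on
Bezrukavnikov \cite{B}, describe the $G$-equivariant categories of sheaves when
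each of the two classes is zero or regular. By work of Xi \cite{X2} and
Bezrukavnikov \cite{B}, the part of $Z$ over a nilpotent orbit closure of $G$
gives a cell ideal of $\CH$. We know of no description for a general pair
$(c,d)$. The conjecture on homology in \cite[\S1]{DR2} would lead one to expect a
submodule of $\CH$.

In this paper we treat the whole family. Theorem~\ref{thm:main} is an algebraic
formula for the $K$-group of every $\Xcd$, with nothing inverted.
Theorem~\ref{thm:emb} shows that the description by a submodule of $\CH$ survives
when one class is arbitrary, and fails when both are. Theorem~\ref{thm:hecke}
expresses the general answer through $\CH$ and cell ideals alone, after inverting
Poincar\'e polynomials, and shows that this localization is needed.

The method is descent along the vector bundles $G\times^B\fa$, where $\fa$ runs
over the $B$-stable subspaces of the nilradical. Its geometric input is the
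decomposition of De Concini, Lusztig, and Procesi \cite{DLP}, extended to these
bundles by Precup and Sommers \cite[\S3]{PS}. Our description of the convolution
algebra is in the line of the residue construction of \cite{GKV}; see also
\cite{Cr} for convolution algebras and nil-Hecke algebras. The Morita equivalence
behind Theorem~\ref{thm:hecke} is an integral $K$-theoretic counterpart of
\cite[Theorem 1.1]{PS}, and its hypothesis is that of Xi's extension \cite{X1} of
the Kazhdan--Lusztig classification.

The results are stated in \S\ref{sec:main}. In \S\ref{sec:proof} we deduce
Theorem~\ref{thm:main} from two propositions, which are proved in
\S\ref{sec:basis} and \S\ref{sec:orbit}. The last two sections prove
Theorems~\ref{thm:emb} and~\ref{thm:hecke}.

\subsection{Notation and conventions}
Fix a maximal torus and a Borel subgroup $T\subseteq B$, with Weyl group $(W,S)$.
The nilradical $\fu$ of $\operatorname{Lie}B$ carries the positive roots. For
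$I\subseteq S$, let $P_I=L_IU_I$ be the standard parabolic subgroup,
$\fp_I=\fl_I+\fu_I$ its Lie algebra, and $\FN_I$ the nilpotent cone of $\fl_I$.
Write $\overline H=H\times\BBC^*$, and let $\Gbar$ act on $\fg$ by
$(g,z)x=z^{-2}gx$. Let $v$ be the character $(g,z)\mapsto z$, and put
\[
A=\BBZ[v,v^{-1}],\qquad R=R(\Tbar)=\bigoplus_{\lambda\in X(T)}A\sfe^\lambda,
\qquad \sfp_I=\sum_{w\in W_I}v^{2\ell(w)}.
\]
Thus $R(\overline L_I)=R^{W_I}$. For a $\Tbar$-module $N$, put
$\kappa(N)=\sum_i(-1)^i[\bigwedge^iN^*]\in R$.

We write $K^H(Y)$ for the Grothendieck group of $H$-equivariant coherent sheaves,
and $K(Y)=K^{\Gbar}(Y)$. Varieties are quasiprojective, and they and their
morphisms are $\Gbar$-equivariant unless another group is named. We use the
localization sequence, induction, invariance under passing to a Levi factor of
the group, and homotopy invariance for torsors under equivariant vector bundles
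(\cite{Th}, \cite[Ch.~5]{CG}). A composite of such torsors is called an
\emph{affine fibration}.

Homogeneous bundles on $P_I/B$ give elements of $R$ by taking the fibre at $B$.
The ring $R$ is free over $R^{W_I}$, and the pairing
\begin{equation}\label{eq:pair}
R\times R\to R^{W_I},\qquad (f,g)\mapsto\chi(P_I/B,fg),
\end{equation}
is perfect \cite[1.6]{KL}.

\section{Statement of the main theorem}\label{sec:main}

\subsection{Generalized Steinberg varieties}
For an $L_I$-stable subset $c\subseteq\FN_I$, set
\[
V_c=\{\,(x,gP_I)\in\fg\times G/P_I\mid g^{-1}x\in c+\fu_I\,\}.
\]
From now on $c\subseteq\FN_I$ and $d\subseteq\FN_J$ are closed and stable under
$L_I$ and $L_J$. They need not be irreducible. Define
\[
\Xcd=V_c\times_{\fg}V_d .
\]
For $c=\FN_I$ and $d=\FN_J$ this is the variety $X^{IJ}$ of \cite{DR3}, and
$Z=X^{\emptyset\emptyset}$.

\subsection{Algebras of operators}
By an \emph{ideal} $\fa$ or $\fb$ we mean a $B$-stable subspace of $\fu$. Then
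$\kappa(\fa)=\prod(1-v^2\sfe^{-\alpha})$, the product over the roots of $\fa$.
Define
\[
\CS_{\fa\fb}=\{\,\phi\in\End_{R^W}(R)\mid
\phi(\kappa(\fb)R)\subseteq\kappa(\fa)R\,\}.
\]
If $\fa,\fb\supseteq\fu_I$, let $\CS^I_{\fa\fb}$ consist of the $R^{W_I}$-linear
elements of $\CS_{\fa\fb}$. As $\kappa(\fu_I)$ is $W_I$-invariant, this is the
module $\CS_{\fa\cap\fl_I,\fb\cap\fl_I}$ for the group $L_I$. Let $\Lambda_c$ be
the finite set of ideals with $\fu_I\subseteq\fa\subseteq c+\fu_I$, and put
\begin{align*}
\CS_c&=\bigoplus_{\fa,\fb\in\Lambda_c}\CS^I_{\fa\fb},&
\CS_{c,d}&=\bigoplus_{\fa\in\Lambda_c,\ \fb\in\Lambda_d}\CS_{\fa\fb},\\
\CP_c&=\bigoplus_{\fa\in\Lambda_c}R,&
\CP_c^\vee&=\bigoplus_{\fa\in\Lambda_c}\Hom_{R^{W_I}}(\kappa(\fa)R,R^{W_I}).
\end{align*}
Under composition of matrices, $\CS_c$ is an algebra with left module $\CP_c$ and
right module $\CP_c^\vee$, and $\CS_{c,d}$ is an $(\CS_c,\CS_d)$-bimodule.

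\subsection{Hecke algebras}
Identify $\CH$ with $K(Z)$ by Lusztig's isomorphism \cite[Theorem 8.6]{L1}, as in
\cite{DR3}. It contains $R$, and $\{T_w\mid w\in W\}$ is an $R$-basis on either
side. Put
\[
\CH_I=\bigoplus_{w\in W_I}RT_w,\qquad
C_{w_I}=(-v)^{\ell(w_I)}\sum_{w\in W_I}(-v^{-2})^{\ell(w)}T_w,
\]
where $w_I$ is the longest element of $W_I$. Then $\CH_I$ is the extended affine
Hecke algebra of $L_I$. The theorem of Douglass and R\"ohrle is that there is an
isomorphism
\[
\psi^{IJ}\colon C_{w_I}\CH C_{w_J}\to K(X^{IJ})
\]
sending $C_{w_I}hC_{w_J}$ to the direct image of $h$.\footnote{The vanishing of
$K_1$ in \cite[\S8.2]{DR3} holds for topological $K$-theory. The exact sequences
deduced from it hold algebraically as well. Indeed, the boundary maps have
torsion image by the localization theorem, and the graded pieces, which are
$K$-groups of nilpotent cones, are torsion free by Lemma~\ref{lem:inj}.}

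Let $\CH_I^c\subseteq\CH_I$ be the image of the $\overline L_I$-equivariant
$K$-group of the part of the Steinberg variety of $L_I$ lying over $c$. It has
the following algebraic description, due to Xi \cite{X2} and Bezrukavnikov
\cite[Theorem 55]{B}; see \cite[\S1.2]{BKK}.
\begin{equation}\label{eq:cells}
\parbox{0.85\textwidth}{$\CH_I^c$ is the $A$-span of the Kazhdan--Lusztig basis
elements of $\CH_I$ in the two-sided cells that correspond to orbits in $c$ under
Lusztig's bijection.}
\end{equation}
Our proofs use \eqref{eq:cells} only in \S\ref{sec:morita}. We shall see that
$\CS_{\fu\fu}=\CH$ and $\CS^I_{\fu\fu}=\CH_I$, and that
$\CS_{\fa\fb}=\Hom_\CH(\CS_{\fb\fu},\CS_{\fa\fu})$. So the algebras above are of
Schur type over $\CH$.

\subsection{The group $K(\Xcd)$}

\begin{theorem}\label{thm:main}
For all $I$, $J$, $c$, and $d$, convolution defines an isomorphism of
$R(\Gbar)$-modules
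\[
\CP_c^\vee\otimes_{\CS_c}\CS_{c,d}\otimes_{\CS_d}\CP_d
\xrightarrow{\ \cong\ }K(\Xcd).
\]
\end{theorem}

This also determines the answer for any connected reductive group. Write that
group as $G/C$ with $C$ finite and central, and take the summand on which $C$
acts trivially.

Call $d$ \emph{linear} if $d=\FN_J\cap\mathfrak k$ for a sum $\mathfrak k$ of
simple factors of $\fl_J$. This means that the class is zero or regular in each
factor.

\begin{theorem}\label{thm:emb}
\begin{enumerate}
\item If $c$ or $d$ is linear, then $K(\Xcd)\to K(X^{IJ})$ is injective.
\item If $d=\FN_J$, then $\psi^{IJ}$ identifies $K(\Xcd)$ with
$C_{w_I}\CH_I^c\CH C_{w_J}$. If $c=\FN_I$, it identifies $K(\Xcd)$ with
$C_{w_I}\CH\CH_J^dC_{w_J}$.
\item Let $G=GL_{3m}$, $I=S$, $L_J=GL_3^m$, and let $d$ be the closure of the
class of type $(2,1)$ in every factor. For all large $m$ there is an orbit
closure $c$ such that $K(\Xcd)$ has nonzero $R(\Gbar)$-torsion. This module is
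therefore not isomorphic to a submodule of $\CH$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hecke}
For all $I$, $J$, $c$, and $d$, convolution defines a homomorphism
\[
C_{w_I}\CH_I^c\otimes_{\CH_I}\CH\otimes_{\CH_J}\CH_J^dC_{w_J}\longrightarrow
K(\Xcd)
\]
that becomes an isomorphism over $A[(\sfp_I\sfp_J)^{-1}]$. If $I=J=S$ and
$c=d=0$, then it is not surjective after specializing $v$ to any complex root of
$\sfp_S$.
\end{theorem}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

There are two steps. We realize the operator algebras by convolution, and then
prove a descent theorem that is applied once on each side of $\Xcd$.

For $E$ smooth and morphisms $Y_1\to E\leftarrow Y_2$, the alternating sum of the
sheaves $\mathcal Tor_i^{\CO_E}$ gives a product
$K(Y_1)\times K(Y_2)\to K(Y_1\times_EY_2)$. It is associative, and it commutes in
each variable with proper direct image and flat pullback (see \cite[\S3]{AP}).
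Now let $E$ be smooth, with a proper morphism to a base $V$, and let $Y_1,Y_2$ be
any varieties over $V$. The product over $E$ followed by direct image gives
\[
\star\colon K(Y_1\times_VE)\times K(E\times_VY_2)\to K(Y_1\times_VY_2),
\]
with the same formal properties. If $\gamma$ is the structure sheaf of the graph
of a flat $V$-morphism $\pi\colon Y_1\to E$, then
$\gamma\star\xi=(\pi\times1)^*\xi$.

For an ideal $\fa$, let $E_\fa=G\times^B\fa$, so that $K(E_\fa)=R$. Put
$E_c=\coprod_{\fa\in\Lambda_c}E_\fa$. If $\fa\supseteq\fu_I$, then $E_\fa$ is
proper over the smooth variety $V=G\times^{P_I}\fp_I$. We write $\times_I$ for
fibre products over $V$. The image of $E_c$ lies in $V_c$.

\begin{proposition}\label{pro:op}
Letting a class act by convolution from $K(E_\fb)$ to $K(E_\fa)$ gives an
isomorphism $K(E_\fa\times_\fg E_\fb)\cong\CS_{\fa\fb}$. If
$\fa,\fb\supseteq\fu_I$, it also gives $K(E_\fa\times_IE_\fb)\cong\CS^I_{\fa\fb}$.
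\end{proposition}

\begin{proposition}\label{pro:gen}
For every variety $Y$ over $V_c$ and every ideal $\fb\supseteq\fu_I$, the map
\[
\star\colon K(E_\fb\times_IE_c)\otimes K(E_c\times_IY)\to K(E_\fb\times_IY)
\]
is surjective.
\end{proposition}

These are proved in \S\ref{sec:basis} and \S\ref{sec:orbit}.

We recall the standard Jacobson--Morozov data. Let $L=L_I$ and let
$O\subseteq\FN_I$ be an orbit. Choose $e\in O$ with an associated cocharacter
$h\colon\BBC^*\to T$ that is dominant for $L$. Let $\fl_I=\bigoplus\fl_i$ be its
grading, so $e\in\fl_2$. Let $Q$ and $L_0$ be the connected subgroups with Lie
algebras $\fl_{\ge0}$ and $\fl_0$. Then $Z_L(e)\subseteq Q$, and
$O\cap\fl_{\ge2}=Qe$ is open in $\fl_{\ge2}$. Hence, with
\[
\fo=\fl_{\ge2}+\fu_I\quad\text{and}\quad D=G\times^{QU_I}\fo,
\]
the map $D\to V_{\overline O}$ is projective and is an isomorphism over $V_O$.
The map $\rho\colon E_\fo\to D$ is a flag bundle, so $\rho_*\rho^*=1$ after any
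base change.

\begin{theorem}\label{thm:descent}
For every variety $Y$ over $V_c$, convolution is an isomorphism
\[
\mu\colon\CT_c(Y):=K(E_c)\otimes_{K(E_c\times_IE_c)}K(E_c\times_IY)
\longrightarrow K(Y).
\]
\end{theorem}

\begin{proof}
Use induction on the number of orbits in $c$, starting from $c=\emptyset$. Let
$O$ be open in $c$, let $c'=c\setminus O$, and let $Y'\subseteq Y$ be the
preimage of $V_{c'}$. By Proposition~\ref{pro:gen} for $c'$, the natural map
$\CT_{c'}(Y')\to\CT_c(Y')$ is surjective. Its composite with $\mu$ is bijective
by induction. Therefore $\mu\colon\CT_c(Y')\to K(Y')$ is bijective.

Let $1_\fb$ be the class of $\CO_{E_\fb}$. Since $\fo\in\Lambda_c$, we may define
\[
\sigma\colon K(D\times_IY)\to\CT_c(Y),\qquad\sigma(\eta)=1_\fo\otimes\rho^*\eta,
\]
and likewise for $Y'$. Then $\mu\sigma$ is the direct image. The projection
$D\times_IY\to Y$ is an isomorphism outside $Y'$. Comparing the two localization
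sequences, including their $K_1$ terms, gives an exact sequence
\[
K(D\times_IY')\to K(D\times_IY)\oplus K(Y')\to K(Y)\to0 .
\]
The map $\sigma$ and the map $K(Y')\cong\CT_c(Y')\to\CT_c(Y)$ agree on
$K(D\times_IY')$, because $\mu$ is injective on $\CT_c(Y')$. So they induce
$\nu\colon K(Y)\to\CT_c(Y)$ with $\mu\nu=1$.

It remains to see that $\nu$ is surjective. For $f\in K(E_\fb)$ and
$\xi\in K(E_\fb\times_IY)$, moving a diagonal class across the tensor sign gives
$f\otimes\xi=1_\fb\otimes f\xi$. Thus the elements $1_\fb\otimes\xi$ with
$\fb\in\Lambda_c$ span $\CT_c(Y)$. Let $\gamma$ be the class of the structure
sheaf of $D\times_IE_\fb$, and let $f\in K(E_\fb)$ be its direct image. Then
\[
\sigma(\gamma\star\xi)=1_\fo\otimes(\rho^*\gamma\star\xi)
=(1_\fo\star\rho^*\gamma)\otimes\xi=f\otimes\xi=1_\fb\otimes f\xi .
\]
Over $V_O$ we have $f=1$, so $\xi-f\xi$ comes from $K(E_\fb\times_IY')$. Hence
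$1_\fb\otimes\xi$ is in the image of $\nu$.
\end{proof}

Apply the theorem to $\Xcd$ over $V_c$. Then apply it, with the order of the
factors reversed, to $E_c\times_I\Xcd=E_c\times_\fg V_d$ over $V_d$. By
associativity and Proposition~\ref{pro:op},
\[
K(\Xcd)\cong K(E_c)\otimes_{\CS_c}\CS_{c,d}\otimes_{\CS_d}K(E_d).
\]
The left module $K(E_d)$ is $\CP_d$. To identify the right module $K(E_c)$,
consider the zero section $G/P_I\subseteq V$. Direct image identifies
$K(E_c\times_IG/P_I)$ with the submodule $\bigoplus\kappa(\fa)R$ of $\CP_c$. The
pairing
\[
\star\colon K(E_c)\times K(E_c\times_IG/P_I)\to K(G/P_I)=R^{W_I}
\]
is $\CS_c$-balanced, and it is a direct sum of copies of \eqref{eq:pair}. Thus
$K(E_c)\cong\CP_c^\vee$, and Theorem~\ref{thm:main} follows. The proof also shows
that the direct image $K(E_c\times_\fg E_d)\to K(\Xcd)$ is surjective.

\section{An $R$-basis of $\CS_{\fa\fb}$}\label{sec:basis}

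In this section we prove Proposition~\ref{pro:op}. By Galois theory, each element
of $\End_{R^W}(R)$ is uniquely a sum $\sum_{w\in W}f_ww$ with $f_w$ in the
fraction field of $R$. Let $N(w)$ be the set of positive roots $\alpha$ with
$w^{-1}\alpha<0$, and put $\delta_w=\prod_{\alpha\in N(w)}(1-\sfe^{-\alpha})$.

Convolution operators are $R^W$-linear and preserve classes supported over
$0\in\fg$. In $K(E_\fa)$ these classes form $\kappa(\fa)R$, so the operators lie
in $\CS_{\fa\fb}$.

The part of $E_\fa\times_\fg E_\fb$ where the two flags have relative position
$w$ is $G\times^{B\cap{}^wB}(\fa\cap w\fb)$, and its $K$-group is $R$. Let
$\tau_w$ be the class of the structure sheaf of its closure. The $\tau_w$ span
$K(E_\fa\times_\fg E_\fb)$ as a left $R$-module. As an operator,
\begin{equation}\label{eq:lead}
\tau_w=\frac{\kappa(\fa/\fa\cap w\fb)}{\delta_w}\,w+\sum_{y<w}f_yy .
\end{equation}
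To see this, restrict to the fibre $\{(x,gB)\mid x\in\fa\cap g\fb\}$ over the
first flag $B$. Its $\Tbar$-fixed points are the points $(0,yB)$. By the
localization theorem, $\tau_w$ is a combination of their classes, for $y\le w$,
over the fraction field. At the smooth point $(0,wB)$ the coefficient is
$(\delta_w\kappa(\fa\cap w\fb))^{-1}$. The class of $(0,yB)$ acts as
$\kappa(\fa)y$. This proves \eqref{eq:lead}. In particular the $\tau_w$ are a
basis and the action is faithful.

For $\fa=\fb=0$, the perfect pairing \eqref{eq:pair} shows that external products
give all of $\End_{R^W}(R)$. So \eqref{eq:lead} has the following consequence: if
$\phi=\sum f_yy\in\End_{R^W}(R)$ and $w$ is maximal in the Bruhat order with
$f_w\ne0$, then $\delta_wf_w\in R$. For $\phi\in\CS_{\fa\fb}$, apply this both to
$\phi$ and to $\kappa(\fa)^{-1}\phi\,\kappa(\fb)$. We find that $\delta_wf_w$ and
$\delta_wf_w\,\kappa(w\fb)/\kappa(\fa)$ lie in $R$. The elements
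$1-v^2\sfe^{-\alpha}$ for distinct roots $\alpha$ are coprime in the factorial
ring $R$, so $\kappa(\fa/\fa\cap w\fb)$ divides $\delta_wf_w$. Subtracting a
multiple of $\tau_w$ and repeating, we see that the $\tau_w$ span $\CS_{\fa\fb}$.

Finally, $\phi$ is $R^{W_I}$-linear exactly when $f_y=0$ for $y\notin W_I$, that
is, when $\phi$ is in the span of the $\tau_w$ with $w\in W_I$. These classes
span $K(E_\fa\times_IE_\fb)$. This proves Proposition~\ref{pro:op}. By
\eqref{eq:lead}, the $\tau_w$ are also a basis of $\CS_{\fa\fb}$ as a right
$R$-module.

Let $\partial\colon R\to R^W$ be the operator $\partial f=\sum_ww(f/\delta_{w_S})$.
It equals $\chi(G/B,uf)$ for a fixed unit $u$. Macdonald's identity \cite{M1}
says that $\partial\kappa(\fu)=\sfp_S$.

\begin{corollary}\label{cor:hom}
\begin{enumerate}
\item Composition identifies $\CS_{\fa\fb}$ with the group of right
$\CH$-module homomorphisms $\CS_{\fb\fu}\to\CS_{\fa\fu}$.
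\item If $\fa\supseteq\fu_I$, then $\CS_{\fa\fu}=\CS^I_{\fa\fu}\CH$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Over the fraction field of $R^W$, all these modules become the same matrix
algebra. So a homomorphism is left multiplication by a unique element $\phi$ of
that algebra. As $1\in\CS_{\fb\fu}$, we have $\phi R\subseteq R$. For $f\in R$,
the operator $\kappa(\fb)f\partial$ lies in $\CS_{\fb\fu}$. Evaluating its image
at $\kappa(\fu)$ gives $\sfp_S\,\phi(\kappa(\fb)f)\in\kappa(\fa)R$. Since
$\sfp_S$ is coprime to $\kappa(\fa)$, we get $\phi\in\CS_{\fa\fb}$.

(2) Write $w=yz$ with $y\in W_I$ and $z$ minimal in $W_Iw$. Then
$N(w)=N(y)\sqcup yN(z)$, and $yN(z)$ consists of roots of $\fu_I$. So the product
of $\tau_y\in\CS^I_{\fa\fu}$ and $\tau_z\in\CH$ has the same form \eqref{eq:lead}
as $\tau_w\in\CS_{\fa\fu}$. These products are therefore a basis.
\end{proof}

\section{Equivariant $K$-theory over a nilpotent orbit}\label{sec:orbit}

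Keep the data $O,e,h,Q$ of \S\ref{sec:proof}. The stabilizer $\widetilde M$ of
$e+\fu_I$ in $\overline P_I$ is contained in $QU_I\times\BBC^*$ and has Levi
factor
\[
M=Z_{L_0}(e)\times\{\,(h(z),z)\mid z\in\BBC^*\,\}.
\]
In this section $\BBC^*$ means the second factor of $M$. For $Y$ over $V$, let
$Y_c$, $Y_O$, and $Y_e$ be the preimages of $V_c$, $V_O$, and
$(e+\fu_I)\times\{P_I\}$. Then $Y_O=\Gbar\times^{\widetilde M}Y_e$, so
$K(Y_O)=K^M(Y_e)$.

\subsection{Cellular fibres}
Call an $M$-variety \emph{cellular} if it has a finite filtration by closed
$M$-subvarieties $Y_j$ such that each $C_j=Y_j\setminus Y_{j-1}$ is an affine
fibration over a smooth projective $M$-variety $F_j$ with trivial
$\BBC^*$-action. Products of cellular varieties are cellular, and so are affine
fibrations over them.

\begin{lemma}\label{lem:exact}
For such a filtration, the sequences
\[
0\to K^M(Y_{j-1})\to K^M(Y_j)\to K^M(C_j)\to0
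\]
are exact, and $K^M(C_j)\cong K^{Z_{L_0}(e)}(F_j)[v,v^{-1}]$.
\end{lemma}

\begin{proof}
The last assertion follows from homotopy invariance. Take the closure in
$Y_j\times F_j$ of the graph of $C_j\to F_j$. Since $F_j$ is smooth and
projective, we can pull back to this closure and push forward, obtaining
$K_1^M(F_j)\to K_1^M(Y_j)$. The composite with restriction to $C_j$ is the
pullback isomorphism. So $K_1^M(Y_j)\to K_1^M(C_j)$ is surjective, and the
boundary map vanishes.
\end{proof}

The next lemma is the argument of \cite{DLP}; compare \cite[\S3]{PS}.

\begin{lemma}\label{lem:dlp}
Let $P'\subseteq L$ be a standard parabolic subgroup, let $\fh\subseteq\fl_I$ be
a $P'$-stable subspace, and let $F=\{lP'\mid l^{-1}e\in\fh\}$. For $w\in W_I$,
the variety $F_w=F\cap QwP'/P'$ is smooth, and the limit map
$F_w\to F_w^{\BBC^*}$ is an $M$-equivariant affine fibration. In particular $F$
is cellular.
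\end{lemma}

\begin{proof}
The map $Q\to\fl_{\ge2}$, $q\mapsto q^{-1}e$, is smooth because $Qe$ is open. So
the preimage of the subspace $\fl_{\ge2}\cap w\fh$ is smooth, and so is its
quotient $F_w$. The limit map $QwP'/P'\to L_0wP'/P'$ is affine and restricts to
an affine morphism $\pi\colon F_w\to F_w^{\BBC^*}=F\cap L_0wP'/P'$. The target is
smooth and projective.

The action of $\BBC^*$ grades $\CA=\pi_*\CO_{F_w}$ by nonnegative integers, with
$\CA_0$ the structure sheaf of the base. By smoothness, $\CA$ is locally a
polynomial algebra on homogeneous lifts of a basis of $\CA_+/\CA_+^2$. The
subalgebras generated in degrees at most $n$ are $M$-stable. Their relative
spectra form a tower whose $n$th step is a torsor under the pullback of the dual
of $(\CA_+/\CA_+^2)_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:gen}}
For $\fb\supseteq\fu_I$, the fibre of $E_\fb\to V$ over any point of $e+\fu_I$ is
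$F^\fb=\{\,lB\mid l\in L,\ l^{-1}e\in\fb\,\}$. The $Q$-orbits on $P_I/B$ are
indexed by the set $W^0$ of $w\in W_I$ such that $w^{-1}\alpha>0$ for all
positive roots $\alpha$ of $L_0$. For $w\in W^0$, put
\[
\fb(w)=(\fl_2\cap w\fb)+\fl_{>2}+\fu_I .
\]
Since $L_0\cap{}^wB=L_0\cap B$, this is an ideal, and it is contained in $\fo$.
Hence $F^{\fb(w)}\subseteq QB/B=L_0B/B$, and $lwB\mapsto lB$ for $l\in L_0$
identifies $(F^\fb_w)^{\BBC^*}$ with $F^{\fb(w)}$. The limit map becomes
\[
\pi_w\colon F_w^\fb\to F^{\fb(w)},\qquad qwB\mapsto qB\quad(q\in Q),
\]
which is $\widetilde M$-equivariant.

Order $W^0$ linearly, refining the closure order. Inducing from $\widetilde M$ to
$\Gbar$, we get a filtration of $(E_\fb)_O$ by closed subvarieties $C_{\le w}$,
with differences $C_w$ and smooth maps $\pi_w\colon C_w\to E_{\fb(w)}$ over $V$.
Let $\gamma_w\in K(E_\fb\times_IE_{\fb(w)})$ be the class of the structure sheaf
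of the closure of the graph of $\pi_w$. (Such correspondences are used for
Springer fibres in \cite{BKK}.) For any $Y$ over $V$, consider
\begin{equation}\label{eq:split}
\bigoplus_{w\in W^0}K(E_{\fb(w)}\times_IY_O)\to K(E_\fb\times_IY_O),\qquad
(\xi_w)\mapsto\sum_w\gamma_w\star\xi_w .
\end{equation}
The class $\gamma_w\star\xi_w$ is the direct image of a class on
$C_{\le w}\times_IY_O$ that restricts to $(\pi_w\times1)^*\xi_w$ on
$C_w\times_IY_O$. This pullback is the map
$K^M(F^{\fb(w)}\times Y_e)\to K^M(F_w^\fb\times Y_e)$, which is bijective by
Lemma~\ref{lem:dlp}. Hence \eqref{eq:split} is surjective. By
Lemma~\ref{lem:exact}, it is bijective if $Y_e$ is cellular.

Now let $Y$ lie over $V_c$, choose $O$ open in $c$, and put $c'=c\setminus O$.
All $\fb(w)$ belong to $\Lambda_c$, and each $\xi_w$ extends to
$E_{\fb(w)}\times_IY$. So the image of the map in Proposition~\ref{pro:gen}
restricts onto $K(E_\fb\times_IY_O)$. By induction on the number of orbits, it
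contains the image of $K(E_\fb\times_IY_{c'})$. The localization sequence
finishes the proof. \qed

\subsection{Injectivity of direct images}
We use the Euler class argument of Atiyah and Bott \cite{AB}.

\begin{lemma}\label{lem:inj}
Let $Y$ be a variety over $V$ such that $Y_e$ is cellular for each orbit in
$\FN_I$. Then $K(Y_c)\to K(Y)$ is injective for every $c$.
\end{lemma}

\begin{proof}
Let $\xi$ be in the kernel, let $O$ be open in $c$, and put $c'=c\setminus O$.
Then $V_O$ is a smooth closed subvariety of $V\setminus V_{c'}$, with normal
space $N=\fl_I/[\fl_I,e]$. Restrict to $Y\setminus Y_{c'}$ and take the Tor
product with $\CO_{V_O}$ over $V\setminus V_{c'}$. This gives
$\kappa(N)\,\xi|_{Y_O}=0$ in $K^M(Y_e)$. The weights of $\BBC^*$ on $N$ are at
most $-2$, so $\kappa(N)\in1+vR(Z_{L_0}(e))[v]$. By Lemma~\ref{lem:exact},
multiplication by $\kappa(N)$ is injective. Thus $\xi$ comes from $K(Y_{c'})$,
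and it vanishes by induction.
\end{proof}

\section{The map $K(\Xcd)\to K(X^{IJ})$}

Here we prove the three parts of Theorem~\ref{thm:emb}.

\subsection{Injectivity}
Suppose $d=\FN_J\cap\mathfrak k$ is linear, and put $\fm=\mathfrak k+\fu_J$. For
$Y=X^{IJ}_{\FN_I,d}$ we have
\[
Y_e=\{\,(x,gP_J)\mid x\in(e+\fu_I)\cap g\fm\,\}.
\]
Filter this by the orbits $P_IzP_J/P_J$, with $z$ minimal in $W_IzW_J$. Put
$P'=L_I\cap{}^zP_J$ and $\fh=\fl_I\cap z\fm$. The projection
$P_IzP_J/P_J\to L_I/P'$ is the limit map for a central cocharacter of $L_I$, so
it is an affine fibration, as in Lemma~\ref{lem:dlp}. If $p\in P_I$ has image
$l\in L_I$, then $(e+\fu_I)\cap pz\fm$ is nonempty exactly when $l^{-1}e\in\fh$.
In that case it is a torsor under $p(\fu_I\cap z\fm)$. So each piece of $Y_e$ is
an affine fibration over a variety $F$ as in Lemma~\ref{lem:dlp}, and $Y_e$ is
cellular.

By Lemma~\ref{lem:inj}, $K(\Xcd)\to K(X^{IJ}_{\FN_I,d})$ is injective. As $\FN_I$
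is linear, the symmetric argument shows that $K(X^{IJ}_{\FN_I,d})\to K(X^{IJ})$
is injective. Up to symmetry, this proves (1).

\subsection{The image}
Let $d=\FN_J$, and let $Z_c=E_\fu\times_I(V_c\times_\fg E_\fu)$ be the preimage
of $\Xcd$ in $Z$. The surjection $K(E_c\times_\fg E_d)\to K(\Xcd)$ factors
through $K(Z_c)$. So it suffices to show that the image of $K(Z_c)$ in $\CH$ is
$\CH_I^c\CH$. By Proposition~\ref{pro:gen} and Corollary~\ref{cor:hom}(2), this
image is
\[
\sum_{\fa\in\Lambda_c}\CS^I_{\fu\fa}\CS_{\fa\fu}
=\sum_{\fa\in\Lambda_c}\CS^I_{\fu\fa}\CS^I_{\fa\fu}\CH .
\]
Proposition~\ref{pro:gen} for the group $L_I$ gives
$\sum_\fa\CS^I_{\fu\fa}\CS^I_{\fa\fu}=\CH_I^c$. The case $c=\FN_I$ is symmetric.
This proves (2).

\subsection{Torsion}
Take $G,I,J,d$ as in (3), and put $n=3m$. For a partition $\lambda$ of $n$, let
$X_\lambda=\Xcd$, where $c$ is the closure of the orbit of Jordan type $\lambda$.
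Suppose that every $K(X_\lambda)$ is torsion free. We show that $m$ is bounded.

The variety $X_\lambda$ is closed in $\widetilde\fg=G\times^{P_J}\fp_J$, and both
have fibre $G/P_J$ over $0\in\fg$. Let $\xi\in K(X_\lambda)$ vanish in
$K(\widetilde\fg)$. Then its Tor product with $\CO_{\{0\}}$ over $\fg$ vanishes
in $K(G/P_J)$. By the Koszul resolution, the direct image of this product in
$K(X_\lambda)$ is $\kappa(\fg)\xi$. Hence $\xi=0$.

So $K(X_\lambda)\to K(\widetilde\fg)$ is an injection of finitely generated
$R(\Gbar)$-modules. It stays injective after tensoring with $\BBQ$ and completing
at the augmentation ideal. Equivariant Riemann--Roch \cite{EG} identifies these
completions with the products of the rational equivariant Chow groups, compatibly
with proper direct image. Thus the rational equivariant Chow groups of
$X_\lambda$ inject in those of $\widetilde\fg$. The latter, graded by
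codimension, have Hilbert series
\[
H(t)=(1-t)^{-1}\big((1-t)(1-t^2)(1-t^3)\big)^{-m}.
\]

Put $b_\lambda=\sum(i-1)\lambda_i$, and expand
$s_{21}^m=\sum a_\lambda s_\lambda$ in Schur functions. For $x$ of type
$\lambda$, consider the variety of $x$-stable flags all of whose subquotients
have type $(2,1)$. By Hall's theorem \cite[II (4.3)]{M2}, its number of points
over $\mathbb F_q$ is $a_\lambda q^{b_\lambda-m}$ plus a polynomial of lower
degree. By the Lang--Weil estimates, the complex variety has $a_\lambda$
irreducible components of dimension $b_\lambda-m$. The centralizer of $x$ is
connected, and its orbit has dimension $n^2-n-2b_\lambda$. So these give
$a_\lambda$ components of an open subset of $X_\lambda$, each of codimension
$b_\lambda+4m$ in $\widetilde\fg$. Classes of distinct components are independent
in the Chow groups of $X_\lambda$. Therefore
\[
a_\lambda\,t^{b_\lambda+4m}\le H(t)\qquad(0<t<1).
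\]

Now use $s_\lambda(1,t,t^2,\dots)=t^{b_\lambda}\prod_k(1-t^k)^{-1}$, where $k$
runs over the hook lengths of $\lambda$ \cite[I.3, Ex.~2]{M2}. It gives
\[
(1-t)\big(t^5(1+t)\big)^m=\frac{t^{4m}s_{21}(1,t,\dots)^m}{H(t)}
\le\sum_{\lambda\vdash n}\prod_k(1-t^k)^{-1}.
\]
A diagram of size $n$ is covered by $\lfloor\sqrt n\rfloor$ rows and as many
columns, and the hook lengths in a row or column are distinct. So each product on
the right is at most $\prod_{i\ge1}(1-t^i)^{-2\sqrt n}$. There are
$\exp O(\sqrt n)$ partitions of $n$, so for fixed $t$ the right side is
$\exp O(\sqrt m)$. For $t=9/10$ we have $t^5(1+t)>1.12$, and the left side grows
exponentially. This bounds $m$ and proves (3).

\section{Inverting the Poincar\'e polynomial}\label{sec:morita}

In this section we prove Theorem~\ref{thm:hecke}. In the first two subsections
$I=S$, a prime denotes $-\otimes_AA[\sfp_S^{-1}]$, and modules are right modules.

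\subsection{Cell modules}
The extended affine Weyl group is $W_{\rm af}\rtimes\Gamma$, where
$(W_{\rm af},S_{\rm af})$ is a Coxeter system and $\Gamma$ is the character group
of the centre of $G$. For $\Sigma\subseteq S_{\rm af}$, let
$\sfH_\Sigma\subseteq\CH$ be the Hecke algebra of the Coxeter group $W_\Sigma$.

\begin{lemma}\label{lem:pd}
Suppose $G$ has connected centre, and let $N$ be the subquotient of $\CH$
attached to a two-sided cell. Then $N'$ has finite projective dimension over
$\CH'$.
\end{lemma}

\begin{proof}
First let $W_\Sigma$ be finite. It is isomorphic to a reflection subgroup of $W$,
so its Poincar\'e polynomial divides $\sfp_S$. Let
$\phi\colon\sfH_\Sigma\to A\otimes\mathsf J$ be Lusztig's homomorphism to the
asymptotic ring. We recall three properties \cite[18.9--18.12]{L2}:
\begin{itemize}
\item each one-sided cell module is the pullback of a direct summand of
$A\otimes\mathsf J$ (for right modules, up to the anti-involution
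$T_w\mapsto T_{w^{-1}}$);
\item the determinant of $\phi$ has leading coefficient $\pm1$;
\item every specialization of $\phi$ has nilpotent kernel.
\end{itemize}
A complex specialization of $\sfH_\Sigma$ with $\sfp_S\ne0$ is semisimple
\cite{GU}, so $\det\phi$ does not vanish there. By Gauss's lemma, $\det\phi$
divides a power of $\sfp_S$. Hence cell modules of $W_\Sigma$ become projective
over $\sfH_\Sigma'$.

Write elements of the extended affine Weyl group as $xu$, with $u\in W_\Sigma$
and $x$ minimal in $xW_\Sigma$. Filtering the Kazhdan--Lusztig basis by $\ell(x)$
gives a filtration of $\CH$ by $\sfH_\Sigma$-submodules. Its subquotients are
direct sums of regular modules with their Kazhdan--Lusztig bases
\cite[9.10]{L2}. So $N$ has an ascending filtration by direct sums of cell
modules of $W_\Sigma$, and $N'$ is projective over $\sfH_\Sigma'$.

Next let $W_\Sigma$ be infinite. Following Deodhar \cite{De}, form the complex
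with terms
\[
\bigoplus_{\Theta\subseteq\Sigma,\ |\Theta|=i}N\otimes_{\sfH_\Theta}\sfH_\Sigma
\qquad(0\le i\le|\Sigma|),
\]
whose differential is the signed sum of the projections. Its last term is $N$.
The summand for $\Theta$ is the direct sum of the $N\otimes T_w$ with
$\Theta\subseteq\Sigma_w:=\{s\in\Sigma\mid sw>w\}$. Filter by $\ell(w)$. The
graded piece for $w$ is $N$ tensored with the augmented cochain complex of the
simplex on $\Sigma_w$. This set is nonempty because $W_\Sigma$ is infinite, so
the complex is exact. As $\sfH_\Sigma$ is free over each $\sfH_\Theta$, induction
on $|\Sigma|$ shows that $N'$ has finite projective dimension over
$\sfH'_{S_{\rm af}}$.

Finally, $\Gamma\cong\BBZ^r$ for some $r$, so passing to
$\CH=\sfH_{S_{\rm af}}\rtimes\Gamma$ increases the projective dimension by at
most $r$.
\end{proof}

\subsection{A Morita equivalence}

\begin{theorem}\label{thm:morita}
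For every ideal $\fb$, the identity of $R'$ lies in $\CS_{\fb\fu}'\CS_{\fu\fb}'$.
\end{theorem}

\begin{proof}
Embed $G$ in a reductive group with connected centre and the same derived group.
The varieties $E_\fa$ do not change, and restriction of equivariance respects
convolution. So we may assume that the centre of $G$ is connected.

By Lemmas~\ref{lem:dlp} and~\ref{lem:inj}, the $\CH$-module
$\CS_{\fb\fu}=K(E_\fb\times_\fg E_\fu)$ has a finite filtration with subquotients
$N(\fb,O)=K((E_\fb\times_\fg E_\fu)_O)$. By \eqref{eq:cells}, $N(\fu,O)$ is a
two-sided cell module. The bijection \eqref{eq:split} for $Y=E_\fu$ is
$\CH$-linear, so
\begin{equation}\label{eq:sum}
N(\fb,O)\cong\bigoplus_{w\in W^0}N(\fb(w),O).
\end{equation}

We claim that each $\fb(w)$ equals $\fu(y)$ for some $y\in W^0$ (compare
\cite{Pa}). By Shi's theorem \cite{Sh}, there is a strictly dominant real
cocharacter $\omega$ such that $\alpha(\omega)>1$ for the roots of $\fb$ and
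$\alpha(\omega)<1$ for all other roots. Perturb $\omega$ so that $w\omega-h/2$ is
regular, and choose $y\in W$ with $y^{-1}(w\omega-h/2)$ dominant. Testing on the
roots of $\fl_0$ gives $y\in W^0$. Testing on the roots of $\fl_2$ gives
$\fl_2\cap y\fu=\fl_2\cap w\fb$. This proves the claim.

Applying \eqref{eq:sum} to both $\fb$ and $\fu$, we see that $N(\fb,O)$ is a
summand of a direct sum of copies of $N(\fu,O)$. By Lemma~\ref{lem:pd},
$\CS'_{\fb\fu}$ has finite projective dimension.

Define $\epsilon\colon\CH\to R$ by $\epsilon(\sum T_wf_w)=f_{w_S}$. Then
$\epsilon(fa)=w_S(f)\epsilon(a)$ for $f\in R$ and $a\in\CH$, and the matrix
$\epsilon(T_{w_Sy^{-1}}T_w)$ is unitriangular with respect to length. So
$a\mapsto\epsilon(a\,\cdot)$ is an isomorphism of $\CH$-modules
$\CH\cong\Hom_R(\CH,R)$. Since $\CS_{\fb\fu}$ is free over $R$,
\[
\Ext^i_\CH(\CS_{\fb\fu},\CH)=\Ext^i_R(\CS_{\fb\fu},R)=0\qquad(i>0).
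\]
Over a noetherian ring, a finitely generated module of finite projective
dimension with this vanishing is projective. Thus $\CS'_{\fb\fu}$ is projective.
Its dual is $\CS'_{\fu\fb}$ by Corollary~\ref{cor:hom}(1). The dual basis lemma
gives $\phi_i\in\CS'_{\fb\fu}$ and $\psi_i\in\CS'_{\fu\fb}$ with
$\sum\phi_i\psi_i=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hecke}}
Put $\CS^I_{c\fu}=\bigoplus_{\fa\in\Lambda_c}\CS^I_{\fa\fu}$ and
$\CS^J_{\fu d}=\bigoplus_{\fb\in\Lambda_d}\CS^J_{\fu\fb}$. By
Theorem~\ref{thm:morita} for $L_I$, the idempotent indexed by $\fu$ generates
$\CS_{\FN_I}[\sfp_I^{-1}]$ as a two-sided ideal. The same holds for $J$. By
Morita theory, the bimodule map
\[
\CS^I_{c\fu}\otimes_{\CH_I}\CH\otimes_{\CH_J}\CS^J_{\fu d}\longrightarrow\CS_{c,d}
\]
given by composition is bijective after inverting $\sfp_I\sfp_J$.

Apply Theorems~\ref{thm:main} and~\ref{thm:emb}(2) to the variety
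$X^{\emptyset J}_{0,d}$ of the group $L_J$. They give an isomorphism
$\CS^J_{\fu d}\otimes_{\CS_d}\CP_d\cong\CH_J^dC_{w_J}$. It is $\CH_J$-linear
because direct images commute with convolution. In the same way,
$\CP_c^\vee\otimes_{\CS_c}\CS^I_{c\fu}\cong C_{w_I}\CH_I^c$. Substituting in
Theorem~\ref{thm:main} proves the first assertion.

For $I=J=S$ and $c=d=0$, the map is
\[
K(G/B)\otimes_\CH K(G/B)\to R^W,\qquad f\otimes g\mapsto\chi(G/B,fg\,\kappa(\fu)).
\]
Its image is the ideal
$\mathfrak q=\partial(\kappa(\fu)R)=\partial(\kappa(w_S\fu)R)$. The Koszul
resolution of $E_\fu\subseteq\fg\times G/B$ shows that the image of
$K(E_\fu)\to K(\fg)=R^W$ is $(1-v^2)^{\dim T}\mathfrak q$.

Let $\zeta$ be a root of $\sfp_S$. Then $\zeta^2\ne1$, and $\zeta^{2d_i}=1$ for
some degree $d_i$ of $W$. Take $e$ regular. The element $s=(h(\zeta),\zeta)$ acts
on the Kostant slice through $e$ with eigenvalues $\zeta^{-2d_j}$, and $e$ is the
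only nilpotent point of that slice. So $s$ fixes a point of $\fg$ that is not
nilpotent. Restricting to this point shows that every class supported on the
nilpotent cone has character zero at $s$. Hence $\mathfrak q$ vanishes at $s$,
and the specialization at $v=\zeta$ is not surjective. \qed

\begin{thebibliography}{DR3}\small
\bibitem[AP]{AP} D. Anderson and S. Payne, \emph{Operational $K$-theory},
Doc. Math. 20 (2015).
\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).
\bibitem[B]{B} R. Bezrukavnikov, \emph{On two geometric realizations of an affine
Hecke algebra}, Publ. Math. IH\'ES 123 (2016).
\bibitem[BKK]{BKK} R. Bezrukavnikov, I. Karpov, and V. Krylov, \emph{A geometric
realization of the asymptotic affine Hecke algebra}, arXiv:2312.10582.
\bibitem[CD]{CD} H. Chen and G. Dhillon, \emph{A Langlands dual realization of
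coherent sheaves on the nilpotent cone}, arXiv:2310.10539.
\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.
\bibitem[Cr]{Cr} D. Crisan, \emph{Convolution algebras associated to
representations}, arXiv:2606.19783.
\bibitem[DLP]{DLP} C. De Concini, G. Lusztig, and C. Procesi, \emph{Homology of
the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc.
1 (1988).
\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings
II}, J. Algebra 111 (1987).
\bibitem[DR1]{DR1} J. M. Douglass and G. R\"ohrle, \emph{The geometry of
generalized Steinberg varieties}, Adv. Math. 187 (2004).
\bibitem[DR2]{DR2} J. M. Douglass and G. R\"ohrle, \emph{Homology of generalized
Steinberg varieties and Weyl group invariants}, arXiv:math/0505567.
\bibitem[DR3]{DR3} J. M. Douglass and G. R\"ohrle, \emph{Equivariant $K$-theory
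of generalized Steinberg varieties}, arXiv:1302.4530.
\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Riemann--Roch for equivariant
Chow groups}, Duke Math. J. 102 (2000).
\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov, and E. Vasserot, \emph{Residue
construction of Hecke algebras}, Adv. Math. 128 (1997).
\bibitem[GU]{GU} A. Gyoja and K. Uno, \emph{On the semisimplicity of Hecke
algebras}, J. Math. Soc. Japan 41 (1989).
\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands
conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem[L1]{L1} G. Lusztig, \emph{Bases in equivariant $K$-theory}, Represent.
Theory 2 (1998).
\bibitem[L2]{L2} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM
Monograph Series 18, Amer. Math. Soc., 2003.
\bibitem[LXY]{LXY} L. Luo, Z. Xu, and Y. Yang, \emph{Geometric construction of
Schur algebras}, arXiv:2411.18273.
\bibitem[M1]{M1} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter
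group}, Math. Ann. 199 (1972).
\bibitem[M2]{M2} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford, 1995.
\bibitem[Pa]{Pa} D. Panyushev, \emph{Weight posets associated with gradings of
simple Lie algebras, Weyl groups, and arrangements of hyperplanes}, J. Algebraic
Combin. 44 (2016).
\bibitem[PS]{PS} M. Precup and E. Sommers, \emph{Perverse sheaves, nilpotent
Hessenberg varieties, and the modular law}, arXiv:2201.13346.
\bibitem[Sh]{Sh} J.-Y. Shi, \emph{The number of $\oplus$-sign types}, Quart. J.
Math. 48 (1997).
\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme
actions}, Ann. of Math. Stud. 113 (1987).
\bibitem[X1]{X1} N. Xi, \emph{Representations of affine Hecke algebras and based
rings of affine Weyl groups}, J. Amer. Math. Soc. 20 (2007).
\bibitem[X2]{X2} N. Xi, \emph{Kazhdan--Lusztig basis and a geometric filtration
of an affine Hecke algebra, II}, arXiv:0801.0472.
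\end{thebibliography}

\end{document}
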